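\documentclass[letterpaper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage[margin=7em]{geometry}
\usepackage[colorlinks=true,linktocpage=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HJ}{\mathbb{H}_{\mathrm{J}}}
\newcommand{\bbL}{\mathbb{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\rmJ}{\mathrm{J}}
\newcommand{\rmR}{\mathrm{R}}
\newcommand{\rmL}{\mathrm{L}}
\newcommand{\rmC}{\mathrm{C}}
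\newcommand{\del}{\partial}
\newcommand{\ddel}{\boldsymbol{\partial}}
\newcommand{\ml}{m_{\mathrm{l}}}
\newcommand{\mr}{m_{\mathrm{r}}}
\newcommand{\mlr}{{(\ml,\mr)}}
\newcommand{\tp}{\operatorname{top}}

\begin{document}

\title[A two-sided heat operator]{A two-sided heat operator and\\
pseudodifferential Jacobi forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 11F50, 11F60; Secondary 32W25}
\keywords{Jacobi forms, pseudodifferential operators, heat operator,
Rankin-Cohen brackets}

\begin{abstract}
Raum and Shepler identified sequences of Jacobi forms with invariant
pseudodifferential operators in the elliptic variable. Their identification
comes from an equivariant splitting map, which they obtained from a Casimir
operator for the Jacobi Lie algebra. We give a short proof of their splitting
theorem from the chain rule and the Leibniz rule. Up to an additive constant,
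the Casimir operator turns out to be a two-sided heat operator followed by two
commutators with the elliptic variable, and each of these factors is
covariant. As a complement, we solve the recursion for the splitting map and
extend the map to all integer weights.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Cohen, Manin, and Zagier~\cite{CMZ} explained the Rankin-Cohen brackets by
lifting modular forms to invariant pseudodifferential operators and
multiplying the lifts. Recently, Raum and Shepler~\cite{RS} found a
counterpart for Jacobi forms, in which the operators are Laurent series in the
inverse of the derivative $\ddel$ along the elliptic variable~$z$. Their
results all flow from one theorem, the existence of a lift that is equivariant
for the real Jacobi group~$G$. We give here an elementary proof of that
theorem.

\subsection{Raum-Shepler}
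Let $\cO$ be the ring of holomorphic functions on the Jacobi upper half space,
and let $\Psi_{-k}$ be the space of series
$\sum_{n\ge0}\phi_n\ddel^{-k-n}$ with coefficients in $\cO$. Each way of
writing an index as $m=\ml+\mr$ gives a slash action $|_{0,\mlr}$ of $G$ on
these series. We prove the following result of~\cite[Theorem~7.8]{RS},
together with the recursion given there for the coefficients.

\medskip
\noindent\textbf{Theorem~\ref{Splitting}.}
\emph{For each integer $k\ge2$ and all $\ml,\mr\in\CC$ with
$m=\ml+\mr\neq0$, the projection of $\Psi_{-k}$ onto the coefficient of
$\ddel^{-k}$ has a $G$-equivariant linear section
\[
\Upsilon_{k,\mlr}:\ \big(\cO,\ |_{k,m}\big)\longrightarrow
\big(\Psi_{-k},\ |_{0,\mlr}\big)
\]
that intertwines the Casimir operators.}
\medskip

The proof in~\cite{RS}, the only earlier one known to us, passes through
operators with smooth coefficients. It introduces six raising, lowering, and
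constant operators, whose covariance is referred to a direct computation or to
an adaptation of Helgason's theory to bundles of infinite rank. A cubic
expression in them, taken from the center of the universal enveloping algebra,
is then expanded and found to preserve holomorphicity. Lastly, the section is
built as a projective limit by a splitting theorem for complete filtered
modules.

\subsection{A two-sided heat operator}
We stay inside the ring of operators with holomorphic coefficients. With
$\ell=2\pi i\ml$ and $r=2\pi i\mr$, set
\[
H\psi=r\,\ddel^2\psi+\ell\,\psi\,\ddel^2-4\ell r\,\psi_\tau
\qquad\text{and}\qquad
N\psi=\psi z-z\psi .
\]
A few lines of calculation show that $H$ takes weight $0$ to weight $2$ and
that $N$ lowers the weight by~$1$. Hence $N^2H$ commutes with $G$. One of its
eigenspaces in $\Psi_{-k}$ projects bijectively onto $\cO$, and the inverse
bijection is $\Upsilon_{k,\mlr}$. This is the entire construction. It needs
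no Lie theory, no nonholomorphic operators, and no expansion of the slash
action in powers of~$\ddel$.

On a monomial, $N^2H-4\pi i m$ is visibly given by the explicit formula for
the Casimir operator in~\cite[Corollary~6.12]{RS}. In order to quote no result
of~\cite{RS}, we also check this agreement from their definition in
Appendix~\ref{Comparison}. The appendix only identifies the operator named in
the theorem; the existence and equivariance of the section do not depend
on~it.

\subsection{Jacobi forms}
Passing to invariants gives the correspondence
of~\cite[Corollary~8.14]{RS} between Jacobi forms and Jacobi
pseudodifferential operators, and with it their Rankin-Cohen brackets.

\medskip
\noindent\textbf{Corollary~\ref{Isomorphism}.}
\emph{If $m=\ml+\mr$ is a nonzero integer, then the splitting maps add up to
an isomorphism}
\[
\prod_{k\ge2}\rmJ_{k,m}\ \cong\ \big(\rmJ\Psi_\mlr\big)_{-2}.
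\]

\subsection{Heat operators and eigenvectors}
Two older ideas enter the proof. The first is to lift a symbol to an
eigenvector of an equivariant operator. Beilinson proposed this for modular
forms (see~\cite[Section~2]{CMZ}), and it also underlies~\cite{RS}. We use it
in the form familiar from the equivariant quantization of Duval, Lecomte, and
Ovsienko~\cite{DLO}; see~\cite[Section~3.2]{BHMP} for a summary, and also
Lee~\cite{Lee}. The second is the covariance of the heat operator in weight
$1/2$, see Eichler and Zagier~\cite[\S3]{EZ}, known in physics as the symmetry
of the free Schr\"odinger equation~\cite{Niederer}. Our calculation for $H$ is
a two-sided version of that classical one. Choie and Lee~\cite{ChoieLee}
studied a different analog of the heat operator, on pseudodifferential
operators in the modular variable. What we add is the factorization $N^2H$ of
the Casimir operator, which makes its equivariance and its explicit form
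available at once.

\subsection{Outline}
Section~\ref{Setting} fixes the definitions. We prove the covariance of $H$
and $N$ in Section~\ref{Heat} and deduce the splitting theorem in
Section~\ref{SplittingSection}. Section~\ref{Applications} treats Jacobi forms
and Rankin-Cohen brackets. Appendix~\ref{Comparison} compares the two
descriptions of the Casimir operator. Appendix~\ref{Closed}, which is not used
elsewhere, gives a closed formula for the splitting map and removes the
restriction $k\ge2$.

\subsection{Notation}
Subscripts $\tau$ and $z$, as well as $\del_\tau$ and $\del_z$, denote partial
derivatives; on a series they act coefficient by coefficient. The bold symbol
$\ddel$ is an element of the ring of pseudodifferential operators. We write
$[\ ,\ ]$ for the commutator, $e(x)=e^{2\pi i x}$, and
$\bbL_m=8\pi i m\,\del_\tau-\del_z^2$ for the heat operator. Throughout,
$\ml,\mr\in\CC$ and
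\[
m=\ml+\mr,\qquad \ell=2\pi i\,\ml,\qquad r=2\pi i\,\mr .
\]

\section{Jacobi group and pseudodifferential operators}
\label{Setting}

We follow the conventions of~\cite{EZ} and~\cite{RS}.

\subsection{Slash action on functions}
Let $\HJ=\mathbb{H}\times\CC$ and $\cO=\cO(\HJ)$. The real Jacobi group $G$ is
the usual central extension of $\mathrm{SL}_2(\RR)\ltimes\RR^2$ by $\RR$. To
an element
$g=\big(\left[\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right],
(\lambda,\mu),\kappa\big)$ of $G$ we attach the functions
\[
j=c\tau+d,\qquad
z'=\frac{z+\lambda\tau+\mu}{j},\qquad
Q=-cjz'^2+\lambda^2\tau+2\lambda z+\lambda\mu+\kappa .
\]
Then $G$ acts on $\HJ$ by $g(\tau,z)=\big((a\tau+b)/j,\,z'\big)$ and on $\cO$
by
\[
\phi\,|_{k,m}\,g=j^{-k}\,e(mQ)\,(\phi\circ g).
\]

\subsection{Pseudodifferential operators}
Let $\Psi_k$ be the space of formal series $\sum_{n\le k}\phi_n\ddel^n$ with
$\phi_n\in\cO$. The union $\Psi$ of the $\Psi_k$ is an associative algebra
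under the Leibniz rule
\begin{equation}\label{Leibniz}
\ddel^n\phi=\sum_{p\ge0}\tbinom np\,\del_z^p(\phi)\,\ddel^{n-p}
\qquad\text{for } n\in\ZZ .
\end{equation}
Functions of $\tau$ alone, such as $j$, are central in $\Psi$, and
$\psi\mapsto\psi_\tau$ is a derivation. All the linear maps on $\Psi$ below
may be applied term by term, so we may compare them on monomials
$\phi\,\ddel^n$.

\subsection{Slash action on operators}
For $\psi=\sum\phi_n\ddel^n$, put $\psi^g=\sum(\phi_n\circ g)\,j^n\ddel^n$.
Since $\phi_z\circ g=j\,(\phi\circ g)_z$, the substitution
$\psi\mapsto\psi^g$ respects~\eqref{Leibniz} and is an algebra homomorphism.
The slash action of Raum and Shepler is
\begin{equation}\label{Slash}
\psi\,|_{k,\mlr}\,g=j^{-k}\,e^{\ell Q}\,\psi^g\,e^{rQ},
\end{equation}
which we shorten to $\psi|_k\,g$. Let $\tp:\Psi_{-k}\to\cO$ extract the
coefficient of $\ddel^{-k}$. Moving $e^{rQ}$ to the left in~\eqref{Slash}
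only creates terms of lower order. Thus $G$ preserves $\Psi_{-k}$, and
\begin{equation}\label{Top}
\tp(\psi|_0\,g)=\tp(\psi)\,|_{k,m}\,g
\qquad\text{for }\psi\in\Psi_{-k}.
\end{equation}

\section{A two-sided heat operator and the Casimir operator}
\label{Heat}

In this section, we obtain an equivariant operator on $\Psi$ by raising the
weight once and lowering it twice.

\subsection{Two covariant operators}

\begin{definition}
Define linear maps $H,N:\Psi\to\Psi$ by
\[
H\psi=r\,\ddel^2\psi+\ell\,\psi\,\ddel^2-4\ell r\,\psi_\tau,
\qquad\qquad N\psi=[\psi,z].
\]
\end{definition}

Formally, $-H\psi=r\,\bbL_{\ml}\circ\psi+\ell\,\psi\circ\bbL_{-\mr}$. The
two heat operators are weighted so that $\del_\tau$ enters only through its
commutator with $\psi$, which keeps the result in $\Psi$.

\begin{prop}\label{Covariance}
For all $\psi\in\Psi$, $g\in G$, and $k\in\ZZ$,
\[
N(\psi|_k\,g)=(N\psi)|_{k-1}\,g
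\qquad\text{and}\qquad
H(\psi|_0\,g)=(H\psi)|_2\,g .
\]
\end{prop}

\begin{proof}
Write $\chi=\psi^g$. Then $(N\psi)^g=[\chi,z']=j^{-1}N\chi$. This gives the
first identity, as $z$ commutes with $e^{\ell Q}$ and $e^{rQ}$.

For the second, put $w=cz'-\lambda$. Differentiation gives
\[
z'_\tau=-w/j,\qquad w_z=c/j,\qquad Q_z=-2w,\qquad Q_\tau=w^2 .
\]
For $f=\phi\circ g$, the chain rule reads
$\phi_\tau\circ g=j^2(f_\tau+wf_z)$. It extends to operators as
\begin{equation}\label{Chain}
(\psi_\tau)^g=j^2\big(\chi_\tau+[w\ddel,\chi]\big),
\end{equation}
because for $\chi=fj^n\ddel^n$ we have
$\chi_\tau=(f_\tau+ncf/j)\,j^n\ddel^n$ and
$[w\ddel,\chi]=(wf_z-ncf/j)\,j^n\ddel^n$.
Now $\ddel\,e^{\ell Q}=e^{\ell Q}(\ddel-2\ell w)$ and
$e^{rQ}\ddel=(\ddel+2rw)\,e^{rQ}$, so
\begin{align*}
e^{-\ell Q}\,H\big(e^{\ell Q}\chi\,e^{rQ}\big)\,e^{-rQ}
&=r(\ddel-2\ell w)^2\chi+\ell\chi(\ddel+2rw)^2
  -4\ell r\big(\chi_\tau+\ell w^2\chi+r\chi w^2\big)\\
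&=r\,\ddel^2\chi+\ell\,\chi\,\ddel^2
  -4\ell r\big(\chi_\tau+\tfrac12[w\ddel+\ddel w,\chi]\big).
\end{align*}
As $\ddel w-w\ddel=c/j$ is central, the last line equals $j^{-2}(H\psi)^g$
by~\eqref{Chain}. This is the second identity.
\end{proof}

\subsection{The Casimir operator}
By Proposition~\ref{Covariance}, the operator
\[
\cC_{0,\mlr}:=N^2H-4\pi i m
\]
commutes with the slash action $|_{0,\mlr}$. The Leibniz rule gives
\[
N(\phi\,\ddel^n)=n\,\phi\,\ddel^{n-1},\qquad
H(\phi\,\ddel^n)=(\ell+r)\,\phi\,\ddel^{n+2}+2r\,\phi_z\,\ddel^{n+1}
-r\,\bbL_{\ml}(\phi)\,\ddel^n,
\]
and therefore
\begin{equation}\label{Casimir}
\tfrac1{2\pi i}\,\cC_{0,\mlr}(\phi\,\ddel^n)
=m\,n(n+3)\,\phi\,\ddel^n+2\mr\,n(n+1)\,\phi_z\,\ddel^{n-1}
-\mr\,n(n-1)\,\bbL_{\ml}(\phi)\,\ddel^{n-2}.
\end{equation}
This is the Casimir operator of~\cite{RS} on $\Psi$, and the Casimir operator
$\cC_{k,m}$ on $\cO$ is multiplication by $2\pi i m\,k(k-3)$; see
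Appendix~\ref{Comparison} for both statements.

\section{Equivariant splitting}
\label{SplittingSection}

We now read off the splitting map from an eigenspace.

\begin{theorem}\label{Splitting}
Let $k\ge2$ be an integer and let $\ml,\mr\in\CC$ with $m=\ml+\mr\ne0$. There
is a unique $\CC$-linear map $\Upsilon=\Upsilon_{k,\mlr}:\cO\to\Psi_{-k}$ such
that, for all $\phi\in\cO$ and $g\in G$,
\begin{enumerate}
\item $\Upsilon(\phi\,|_{k,m}\,g)=\Upsilon(\phi)\,|_{0,\mlr}\,g$,
\item $\Upsilon(\cC_{k,m}\,\phi)=\cC_{0,\mlr}\,\Upsilon(\phi)$, and
\item $\tp\Upsilon(\phi)=\phi$.
\end{enumerate}
The coefficient of $\ddel^{-k-n}$ in $\Upsilon(\phi)$ is
$\sum_{0\le s\le n/2}c_{n,s}\,\del_z^{n-2s}\,\bbL_{\ml}^s(\phi)$, where
$c_{0,0}=1$, $c_{n,s}=0$ unless $0\le s\le n/2$, and
\[
c_{n,s}=\frac{\mr(k+n-1)(k+n-2)}{m\,n\,(3-n-2k)}\,
\big(2c_{n-1,s}-c_{n-2,s-1}\big)\qquad\text{for } n>0 .
\]
\end{theorem}

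\begin{proof}
Since $\cC_{0,\mlr}$ commutes with $G$, the eigenspace
\[
E_k=\big\{\psi\in\Psi_{-k}:\ \cC_{0,\mlr}\,\psi=2\pi i m\,k(k-3)\,\psi\big\}
\]
is $G$-stable. By~\eqref{Casimir}, a series $\sum_{n\ge0}\phi_n\ddel^{-k-n}$
lies in $E_k$ exactly when
\begin{equation}\label{Recursion}
m\,n\,(3-n-2k)\,\phi_n
=\mr(k+n-1)(k+n-2)\big(2\,\del_z\phi_{n-1}-\bbL_{\ml}\phi_{n-2}\big)
\qquad\text{for all } n>0,
\end{equation}
where $\phi_{-1}=0$. The scalar on the left is nonzero, as $k\ge2$ and
$m\ne0$. So each $\phi_0\in\cO$ extends to exactly one solution, that is,
$\tp:E_k\to\cO$ is bijective. It is equivariant by~\eqref{Top}, and hence so
is its inverse~$\Upsilon$. Conditions (2) and (3) say precisely that
$\Upsilon$ is this inverse. The formula for the coefficients follows
from~\eqref{Recursion} by induction, since $\del_z$ and $\bbL_{\ml}$ commute.
\end{proof}

\begin{remark}
The argument never uses that the coefficients are holomorphic. If
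$\del_\tau$ and $\del_z$ are read as Wirtinger derivatives, the same formula
gives a map with properties (1) and (3) on $C^\infty(\HJ)$.
\end{remark}

\section{Applications to Jacobi forms}
\label{Applications}

We next derive the isomorphism and the brackets of Raum and Shepler from
Theorem~\ref{Splitting}.

\subsection{The growth condition}
Let $m\in\ZZ$. The central element $\kappa$ acts by $e(m\kappa)$, so the slash
actions induce actions of $\Gamma=\mathrm{SL}_2(\ZZ)\ltimes\ZZ^2$. Let $\cB_m$
be the space of $\phi\in\cO$ that have period $1$ in $\tau$ and in $z$ and
satisfy
\begin{equation}\label{Growth}
e(m\lambda^2\tau)\,\phi(\tau,\lambda\tau+\mu)=O(1)
\quad\text{as }\operatorname{Im}\tau\to\infty,
\qquad\text{for all }\lambda,\mu\in\QQ .
\end{equation}
The space $\rmJ_{k,m}$ of \emph{Jacobi forms} consists of the
$\Gamma$-invariants for $|_{k,m}$ that satisfy~\eqref{Growth}. The space
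$(\rmJ\Psi_\mlr)_{-2}$ of \emph{Jacobi pseudodifferential operators} consists
of the $\Gamma$-invariants for $|_{0,\mlr}$ in $\Psi_{-2}$ all of whose
coefficients satisfy~\eqref{Growth}. The translations of $\tau$ and $z$ by $1$
have $j=1$ and $Q=0$, so in both cases the functions in question lie
in~$\cB_m$.

\begin{lemma}\label{Derivatives}
The space $\cB_m$ is stable under $\del_\tau$ and $\del_z$.
\end{lemma}

\begin{proof}
A function $\phi\in\cO$ of period $1$ in both variables has an absolutely
convergent expansion $\sum_{n,h\in\ZZ}a(n,h)\,e(n\tau+hz)$. For fixed
$\lambda\in\QQ$, the left side of~\eqref{Growth} is
\[
\sum_s a_s(\mu)\,e(s\tau)
\qquad\text{with}\qquad
a_s(\mu)=\sum_{n+h\lambda+m\lambda^2=s}a(n,h)\,e(h\mu).
\]
This is a Laurent series in $e(\tau/D)$ for some integer $D>0$, so it stays
bounded exactly when $a_s(\mu)=0$ for all $s<0$. Each $a_s$ is an absolutely
convergent Fourier series in $\mu\in\RR$ in which no $h$ occurs twice. It thus
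vanishes on $\QQ$ only if all its coefficients do. Hence \eqref{Growth} holds
if and only if $a(n,h)=0$ whenever $n+h\lambda+m\lambda^2<0$ for some
$\lambda\in\QQ$. Differentiation preserves this condition.
\end{proof}

\subsection{Jacobi pseudodifferential operators}

\begin{cor}\label{Isomorphism}
For $m=\ml+\mr\ne0$, the map
\[
\Upsilon_\mlr:\ \prod_{k\ge2}\big(\cO,\ |_{k,m}\big)\longrightarrow
\big(\Psi_{-2},\ |_{0,\mlr}\big),\qquad
(\phi_k)_k\longmapsto\sum_{k\ge2}\Upsilon_{k,\mlr}(\phi_k),
\]
is a $G$-equivariant filtered isomorphism. If $m$ is moreover an integer, it
restricts to an isomorphism
$\prod_{k\ge2}\rmJ_{k,m}\cong(\rmJ\Psi_\mlr)_{-2}$.
\end{cor}

\begin{proof}
Identify an operator with its sequence of coefficients. By
Theorem~\ref{Splitting}, the map is equivariant and is given by a lower
triangular matrix over $\CC[\del_\tau,\del_z]$ with ones on the diagonal. Such
a matrix has an inverse of the same kind. For integral $m$, the map and its
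inverse therefore preserve $\Gamma$-invariance and, by
Lemma~\ref{Derivatives}, the property of having all entries in~$\cB_m$.
\end{proof}

\subsection{Rankin-Cohen brackets}
We also recover~\cite[Theorem~9.2]{RS}.

\begin{cor}
Let $k,k'\ge2$ and $m,m'>0$ be integers, and let $t\in\CC$. The equation
\[
\Upsilon_{k,(m-t,\,t)}(\phi)\cdot\Upsilon_{k',(-t,\,t+m')}(\phi')
=\sum_{\nu\ge0}\Upsilon_{k+k'+\nu,\,(m-t,\,t+m')}
\big([\phi,\phi']^t_{(\nu)}\big)
\]
defines $G$-covariant bidifferential operators with constant coefficients,
and the $\nu$-th of these maps $\rmJ_{k,m}\otimes\rmJ_{k',m'}$ to
$\rmJ_{k+k'+\nu,\,m+m'}$.
\end{cor}

\begin{proof}
The inner exponentials from~\eqref{Slash} cancel in the product
\[
\big(\psi\,|_{0,(m-t,\,t)}\,g\big)\big(\psi'\,|_{0,(-t,\,t+m')}\,g\big)
=(\psi\psi')\,|_{0,(m-t,\,t+m')}\,g ,
\]
so the brackets exist and are covariant by Corollary~\ref{Isomorphism}. By its
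proof and~\eqref{Leibniz}, they are bidifferential operators with constant
coefficients. The growth condition follows from Lemma~\ref{Derivatives} and
the inclusion $\cB_m\cB_{m'}\subset\cB_{m+m'}$.
\end{proof}

\appendix

\section{Comparison with raising and lowering operators}
\label{Comparison}

We check here that the Casimir operator as defined in~\cite{RS} is given
by~\eqref{Casimir}. Only the definitions of their operators are used, and not
their covariance.

\subsection{The definition of Raum and Shepler}
Allow smooth coefficients, let functions act by left multiplication, and put
$y=\operatorname{Im}\tau$, $v=\operatorname{Im}z$, and
$\theta(\phi\,\ddel^n)=n\,\phi\,\ddel^n$. With
\[
S=2v/y\qquad\text{and}\qquad W=S-\tfrac iy\,N,
\]
the six operators of~\cite[Definition~6.3]{RS} take the form
\begin{align*}
\rmR_k&=2i\del_\tau+iS\del_z+\tfrac i2(\ell S^2+rW^2)+\tfrac1y(k-\theta),&
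\rmR^J&=i(\del_z+\ell S+rW),\\
\rmL&=-2iy(y\del_{\bar\tau}+v\del_{\bar z})+\tfrac{ir}2N^2,&
\rmL^J&=-iy\del_{\bar z}+rN,\\
\rmC_k&=k-\theta+rWN,&
\rmC^J&=\ell+r .
\end{align*}
The Casimir operator of weight $k$ in~\cite[Definition~6.7]{RS} is
\[
\Omega_k=4\rmC^J\rmR_{k-2}\rmL+2i(\rmR^J)^2\rmL-2i\rmR_{k-2}(\rmL^J)^2
+2i\rmR^J\rmL^J(\rmC_k-2)+\rmC^J(\rmC_k^2-3\rmC_k).
\]
Here the rightmost factor acts first. (The text of~\cite{RS} calls the order
left to right, but the explicit formulas stated there require the order used
here.) The operator $\cC_{k,m}$ on functions is the same expression with $N$
and $\theta$ replaced by $0$. In that case $\rmL$ and $\rmL^J$ annihilate
$\cO$, and the scalar $2\pi i m\,k(k-3)$ remains.

\subsection{Restriction to holomorphic coefficients}

\begin{prop}
On $\Psi$, we have $\Omega_0=N^2H-4\pi i m$.
\end{prop}

\begin{proof}
Both $N$ and $\theta$ commute with functions and with partial derivatives, and
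\[
N\theta=(\theta+1)N,\qquad S_z=-i/y,\qquad S_{\bar z}=i/y .
\]
For $\rmC=\rmC_0$, it follows that $\rmC N=N(\rmC+1)$, that
$[\rmL^J,\rmC]=rN-rN=0$, and that
$[\rmR^J,\rmC]=\frac ryN-\frac ryN=0$. On $\Psi$, which $N$ preserves, we
thus have
\[
\rmL=\tfrac{ir}2N^2,\qquad(\rmL^J)^2=r^2N^2,\qquad
\rmL^J(\rmC-2)=(\rmC-2)\,rN=rN(\rmC-1).
\]
Put $Y=-i\rmR^JN$ and $P(x)=x^2+3x$. Then $\rmC Y=Y(\rmC+1)$, so on $\Psi$
\begin{align*}
\Omega_0&=2i\ell r\,\rmR_{-2}N^2+rY^2-2rY(\rmC-1)+(\ell+r)P(-\rmC)\\
&=2i\ell r\,\rmR_{-2}N^2+\ell\,P(-\rmC)+r\,P(Y-\rmC).
\end{align*}
Using $-\rmC=\theta-rWN$ and $Y-\rmC=\theta+(\del_z+\ell S)N$, we expand the
three terms:
\begin{align*}
2i\,\rmR_{-2}N^2&=-\big(4\del_\tau+2S\del_z+\ell S^2+rW^2
   +\tfrac iy(2\theta+4)\big)N^2,\\
P(-\rmC)&=P(\theta)-2r(\theta+2)SN
   +\big(\tfrac{ir}y(2\theta+5)+r^2W^2\big)N^2,\\
P(Y-\rmC)&=P(\theta)+2(\theta+2)(\del_z+\ell S)N
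   +\big(\del_z^2+2\ell S\del_z-\tfrac{i\ell}y+\ell^2S^2\big)N^2 .
\end{align*}
When we add these with the factors $\ell r$, $\ell$, and $r$, every term
containing $S$, $W$, or $1/y$ cancels, leaving
\[
\Omega_0=(\ell+r)\,\theta(\theta+3)+2r(\theta+2)\,\del_zN-r\,\bbL_{\ml}N^2 .
\]
On $\phi\,\ddel^n$, this agrees with~\eqref{Casimir}.
\end{proof}

\section{A closed formula in every weight}
\label{Closed}

We solve the recursion~\eqref{Recursion} in terms of the heat operator of the
total index~$m$. The series $F_0$ in the proof is the Cohen-Kuznetsov series
of weight $k-\frac12$ with $\bbL_m$ in place of $\del_\tau$;
compare~\cite[\S3]{EZ} and~\cite{Choie}. We write
$(x)_n=x(x+1)\cdots(x+n-1)$.

\begin{prop}
Let $m\ne0$ and $\rho=\mr/m$. For every $k\in\ZZ$, the map
\[
\Upsilon(\phi)=\sum_{p,s\ge0}
\frac{(k)_{p+2s}\,(-\rho)^p\,\rho^s(1-\rho)^s}
     {4^s\,p!\,s!\,(k-\frac12)_s}\
\del_z^p\,\bbL_m^s(\phi)\ \ddel^{-k-p-2s}
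\]
has properties \textup{(1)--(3)} of Theorem~\ref{Splitting}. In particular, it
equals $\Upsilon_{k,\mlr}$ for $k\ge2$.
\end{prop}

\begin{proof}
The coefficient of $\ddel^{-k-n}$ is $\phi_n=(k)_nf_n$, where, for a formal
variable $u$ and $X=\rho u\,\del_z$,
\[
F=\sum_{n\ge0}f_nu^n=e^{-X}F_0,\qquad
F_0=\sum_{s\ge0}\frac{\big(\rho(1-\rho)u^2/4\big)^s}{s!\,(k-\frac12)_s}\,
\bbL_m^s(\phi).
\]
With $\vartheta=u\,\del_u$, comparison of coefficients gives
\[
\vartheta(\vartheta+2k-3)F_0=\rho(1-\rho)u^2\,\bbL_mF_0
=(X^2+\rho u^2\,\bbL_{\ml})F_0 .
\]
Since $e^{-X}\vartheta\,e^X=\vartheta+X$ and $\vartheta X=X(\vartheta+1)$,
this becomes
\[
\vartheta(\vartheta+2k-3)F+2X(\vartheta+k-1)F=\rho u^2\,\bbL_{\ml}F .
\]
Taking the coefficient of $u^n$ and multiplying by $m\,(k)_n$
yields~\eqref{Recursion}. Thus $\Upsilon(\cO)\subset E_k$, and (2) and (3)
hold.

By~\eqref{Top}, property (1) follows once we find a $G$-stable subspace of
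$E_k$ that contains $\Upsilon(\cO)$ and on which $\tp$ is injective. For
$k\ge2$, we take $E_k$ itself. For $k\le1$, the recursion determines each
$\phi_n$ with $n>0$ from the earlier ones, except when $n=3-2k$. So we need a
$G$-stable condition that fixes $\phi_{3-2k}$.

For $k\le0$, we take the differential operators in $E_k$, those with
$\phi_n=0$ for $n>-k$. They are $G$-stable by~\eqref{Slash}, they have
$\phi_{3-2k}=0$, and they include $\Upsilon(\phi)$ because $(k)_n=0$ for
$n>-k$.

For $k=1$, we impose $\phi_1+\rho\,\del_z\phi_0=0$, which $\Upsilon(\phi)$
satisfies. With $w$ as in Proposition~\ref{Covariance}, the first two
coefficients of $\big(\sum_n\phi_n\ddel^{-1-n}\big)|_0\,g$ are
\[
\tilde\phi_0=\phi_0|_{1,m}\,g
\qquad\text{and}\qquad
\tilde\phi_1=\phi_1|_{2,m}\,g+2rw\,\tilde\phi_0,
\]
while
$\del_z\tilde\phi_0=(\del_z\phi_0)|_{2,m}\,g-2(\ell+r)w\,\tilde\phi_0$. As
$\rho(\ell+r)=r$, we get
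$\tilde\phi_1+\rho\,\del_z\tilde\phi_0
=(\phi_1+\rho\,\del_z\phi_0)|_{2,m}\,g$, so the condition is $G$-stable.
\end{proof}

\end{document}
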